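# Duality without exact solvability for stochastic models of transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the boundary driven Kipnis–Marchioro–Presutti (KMP) chain and the thermalized energy and inclusion processes that generalize it. We prove that their non-equilibrium stationary state has neither of the two kinds of closed form found for the symmetric exclusion and harmonic processes. First, it is not a matrix product state of polynomial growth. Across the middle of a long chain, the moments of degree at most $n$ have rank at least $\exp(n^{1/5})$, while in the solved models the rank is at most $n+1$. Second, its Laplace transform is not holonomic as soon as the chain has four sites. Both results hold for every value of the spin and for all unequal temperatures. For inclusion and partial exclusion walkers we obtain an exponential lower bound on the rank for generic parameters.

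## 1 Introduction

A chain in contact with two different reservoirs reaches a stationary state that carries a current and, typically, has long-range correlations. There is no general formula for such states, so the few that can be written down have had a large influence on the subject.

Duality is one of the main tools for studying them. Kipnis, Marchioro and Presutti [2] used it to derive Fourier's law for their model. Carinci, Giardinà, Giberti and Redig [1] extended it to whole families of energy, inclusion and exclusion processes. In each case the stationary moments of order $n$ are determined by absorption probabilities of $n$ dual walkers. The authors of [1] expected these correlations to be multilinear, as they are for the simple exclusion process SEP(1), but found that this fails in general. The stationary measures remained unknown.

Two kinds of explicit solution are available for related models. SEP(1) has a matrix product solution [3, 4]. The harmonic process, which has the same symmetry as the KMP model, has hypergeometric moments [5], an Euler integral representation [6, 7] and a matrix product form [8]. For KMP chains, the stationary state is known to be a mixture of product measures over hidden temperatures [10, 11], as conjectured in [9]. The law of these temperatures was computed for one site in [9], and no formula is known for general length.

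In this paper we show that the KMP chain has no solution of either kind. A formal matrix product always exists for nearest neighbour chains [12], so the meaningful question concerns its size. We bound the size from below by a stretched exponential. Integral formulas of hypergeometric type are excluded by proving that the Laplace transform is not holonomic, a test of solvability familiar from lattice combinatorics [14]. Non-integrability in the sense of absence of local conserved charges has been proved for many spin chains [13], but that property does not by itself restrict the form of one particular eigenvector.

Both results come from one mechanism. While the bond that joins the last two sites to the rest of the chain is idle, their hidden temperatures approach that of the reservoir geometrically. They therefore record how long the rest of the chain has evolved on its own. As a result, eigenvalues of the dual process appear as poles of a stationary Mellin transform, in the spirit of Kesten's theory of random recursions [15]. There are too many poles for a holonomic function. Moreover, a suitable combination of the residues is a product of Schrödinger cat states, formed as in the Kerr effect of Yurke and Stoler [16], and this vector has very large rank.

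Section 2 defines the models and states the results, and Section 3 recalls duality. Section 4 studies the poles. Sections 5 and 6 prove the rank bound, and Section 7 treats inclusion and exclusion walkers. Two a priori estimates are proved in the Appendix.

## 2 Models definition and results

### 2.1 The models

We work on $\{1,\dots,L\}$ with the models of [1]. Put $a=2k>0$, let $U$ be a Beta$(a,a)$ variable, and write $(a)_n=\Gamma(a+n)/\Gamma(a)$. In the thermalized models every bond, and each of the sites $1$ and $L$, carries a Poisson clock of rate one.

**Thermalized Brownian energy process Th-BEP($2k$).** When a bond rings, its total energy $z_i+z_{i+1}$ is split in proportions $U$ and $1-U$. When site $1$ (resp. $L$) rings, its energy is resampled from the Gamma law with shape $a$ and scale $\theta_-$ (resp. $\theta_+$). The case $k=1/2$ is the KMP model. The duality function is $D(z,\xi)=\prod_i z_i^{\xi_i}/(a)_{\xi_i}$.

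**Thermalized inclusion walkers Th-SIP($2k$).** When a bond rings, one value of $U$ is drawn, and each particle on the bond independently goes to the left site with probability $U$. The boundary sites are resampled from negative binomial laws with shape $a$ and means $a\theta_\mp$. The duality function is $D(\eta,\xi)=\prod_i\eta_i!/[(\eta_i-\xi_i)!\,(a)_{\xi_i}]$.

**Inclusion and exclusion walkers SIP($2k$), SEP($2j$).** Particles jump at rates $\eta_i(2k+\eta_{i\pm1})$ and $\eta_i(2j-\eta_{i\pm1})$ respectively. The reservoirs and duality functions are those of [1, Theorem 4.1]. The dual walkers have the same bulk rates and are absorbed at rates $u\xi_1$ and $v\xi_L$, where $u,v>0$ are the coupling strengths of the reservoirs. Here $\theta_\mp$ are the reservoir densities divided by $2k$ or $2j$.

We always assume $\theta_-\ne\theta_+$, and $\langle\cdot\rangle$ denotes stationary expectation.

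### 2.2 Results

Let $r_L(\ell,n)$ be the rank of the matrix $\langle D(\cdot,\xi+\zeta)\rangle$. Its rows are the configurations $\xi$ on $[1,\ell]$ with $|\xi|\le n$, and its columns are all configurations $\zeta$ on $[\ell+1,L]$. Equivalently, $r_L(\ell,n)$ is the dimension of the space of conditional expectations, given the sites to the right of $\ell$, of polynomials of degree at most $n$ in the first $\ell$ sites.

The product formulas in [4, 5] give $r_L(\ell,n)\le n+1$ for SEP(1) and for the harmonic process, for all $L$ and $\ell$.

**Theorem 2.1.** *Consider Th-BEP($2k$) or Th-SIP($2k$), with any $k>0$. There are constants $C_0,n_0$, depending only on $k$, such that*
$$r_L(\ell,n)\ge \exp(n^{1/5})\qquad\text{whenever}\quad n\ge n_0,\quad L\ge n^{C_0},\quad L/4\le\ell\le 3L/4 .$$

A matrix product form of the measure gives, by integrating site by site, a representation
$$\langle D(\cdot,\xi)\rangle=\langle W|A_1(\xi_1)\cdots A_L(\xi_L)|V\rangle .$$
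Even if the operators depend on the site and on $L$, the vectors $\langle W|A_1(\xi_1)\cdots A_\ell(\xi_\ell)$ with $|\xi|\le n$ must span at least $r_L(\ell,n)$ dimensions.

For instance, suppose the auxiliary space consists of $d$ oscillators, $\langle W|$ is the vacuum, and $A_i(m)$ changes each oscillator number by at most $C(m+1)$. The span then has dimension at most $(C(L+n)+1)^d$. Theorem 2.1 forces $d\ge L^\gamma$ for large $L$ and some $\gamma>0$. One oscillator suffices for the harmonic process [8].

A power series is *D-finite*, or holonomic, if its partial derivatives span a finite-dimensional space over the rational functions. The generating function of the harmonic process is D-finite.

**Theorem 2.2.** *Let $k>0$ and $L\ge4$. For Th-BEP($2k$) the series $\langle e^{xz_{L-2}+yz_{L-1}}\rangle$ is not D-finite, and hence neither is the Laplace transform of the stationary state. For Th-SIP($2k$) the same holds for $\langle(1+x)^{\eta_{L-2}}(1+y)^{\eta_{L-1}}\rangle$.*

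**Theorem 2.3.** *Let $2\le2\ell\le L$ and $n\ge1$. The bound*
$$r_L(\ell,n)\ge\binom{\ell-1+n}{n}$$
*holds for SIP($2k$) for almost every $(k,u,v)$. For given $L,\ell,n$, it holds for SEP($2j$) for all but finitely many $j$ and almost every $(u,v)$.*

**Remark 2.4.** Theorems 2.1 and 2.2 require no genericity and cover the original KMP model. Theorem 2.3 does not decide individual cases such as SEP(2), and we do not treat the non-thermalized Brownian energy process.

## 3 Duality and hidden temperatures

In Sections 3–6 and in the Appendix we consider the thermalized models. Constants $c,C>0$ may depend on $k$ and may change from line to line.

The *hidden temperature process* $T\in[0,1]^L$ uses the same clocks. When the bond $(i,i+1)$ rings, both temperatures become $UT_i+(1-U)T_{i+1}$. The boundary clocks reset $T_1$ to $0$ and $T_L$ to $1$.

Its generator $\mathcal L$ acts on monomials as the absorbing dual generator of [1, Section 5] acts on configurations. Its stationary law is therefore unique, and we denote expectation under it by $\mathbb E$. As in [10, 11],
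$$\langle D(\cdot,\xi)\rangle=\mathbb E\prod_i\big(\theta_-+(\theta_+-\theta_-)T_i\big)^{\xi_i}.\tag{3.1}$$
The dynamics preserves the order $T_1\le\dots\le T_L$, so this order holds almost surely.

Call a polynomial $Q(T_1,\dots,T_\ell)$ a *relation* if $\mathbb E[Q\mid T_{\ell+1},\dots,T_L]=0$. By (3.1) and the Weierstrass theorem, $r_L(\ell,n)$ is the codimension of the relations among the polynomials of degree at most $n$.

Put $K=L-2\ge2$. Let $H$ be the part of $\mathcal L$ that comes from the clock at site $1$ and from the bonds inside $[1,K]$. It preserves the space $\mathcal P_N$ of homogeneous polynomials of degree $N$ in $T_1,\dots,T_K$.

We identify a linear functional $\sigma$ on $\mathcal P_N$ with the symmetric function $\sigma(x)=\sigma(T_{x_1}\cdots T_{x_N})$ on $\{1,\dots,K\}^N$. Then $\sigma\circ H$ corresponds to $\mathcal H\sigma$, where
$$\mathcal H=\sum_{y=1}^{K-1}(\pi_y-1)-\mathbf 1_{\{\xi_1\ge1\}}$$
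generates $N$ labelled dual walkers, killed at the left end. Here $\xi_y$ counts the walkers at $y$, and $\pi_y$ redistributes those on the bond $(y,y+1)$ as in Th-SIP($2k$). Define
$$\omega(x)=\prod_y\frac{(a)_{\xi_y}}{a^{\xi_y}}=\prod_{i=1}^N\Big(1+\frac{\#\{j<i:x_j=x_i\}}a\Big)\ge1,$$
$$\|F\|^2=K^{-N}\sum_x\omega|F|^2,\qquad \|F\|_0^2=K^{-N}\sum_x|F|^2,\tag{3.2}$$
with scalar products $(\cdot,\cdot)$ and $(\cdot,\cdot)_0$.

Each $\pi_y$ is a conditional expectation for the weight $\omega$. Thus $-\mathcal H$ is self-adjoint and non-negative for $(\cdot,\cdot)$. We write $\Pi_\lambda$ for the spectral projection on the eigenvalue $\lambda$, both for $-\mathcal H$ and for $-H$.

Let $b(s)=E[U^{-s}]$, which increases from $1$ to $\infty$ on $[0,a)$. For $0\le\lambda\le2$ define $s(\lambda)$ by
$$b(s(\lambda))=(2+\lambda)^2 .$$
The next two estimates are proved in the Appendix.

**Lemma 3.1.** *If $0<s<s(2)$, then $\mathbb E(1-T_K)^{-s}\le C_se^{C_s\sqrt L}$.*

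**Lemma 3.2.** *With $h_y=(y-\frac12)/L$, we have $\mathbb P(\max_y|T_y-h_y|\ge\delta)\le Ce^{-c\delta^{10}L}$ for $0<\delta<1$.*

## 4 Singularities of the stationary state

### 4.1 The last two sites as a clock

Put $w=1-T_{L-1}$ and $w'=1-T_L\le w$, and define
$$f_s(w,w')=\frac{\sqrt{b(s)}\,w^{-s}+E_U\big(Uw+(1-U)w'\big)^{-s}}{1+\sqrt{b(s)}} .$$
Then $f_s(w,w)=w^{-s}$ and $f_s(w,0)=\sqrt{b(s)}\,w^{-s}$, and $f_s$ lies between these two values. It follows that $f_s$ is an eigenfunction, with eigenvalue $\sqrt{b(s)}-1$, of the part of $\mathcal L$ given by the bond $(L-1,L)$ and the clock at $L$.

Let $T^*$ be a stationary configuration after one extra ring of the bond $(K,K+1)$. For a polynomial $P(T_1,\dots,T_K)$ set
$$\sigma_s(P)=\mathbb E\big[P(T^*)f_s(T^*)\big].$$
We have $w^*\ge U(1-T_K)$. By Lemma 3.1, $\sigma_s(P)$ is finite and analytic near the interval $0<s<s(2)$.

**Proposition 4.1.** *Let $HP=-\lambda P$ and $0<s<s(2)$. If $\mathbb E[|P|f_s]<\infty$, then*
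$$\big(2+\lambda-\sqrt{b(s)}\big)\,\mathbb E[Pf_s]=\sigma_s(P).\tag{4.1}$$
*If $P$ is a non-zero polynomial with non-negative coefficients and $\lambda<2$, then $\mathbb E[Pf_s]<\infty$ exactly when $s<s(\lambda)$.*

**Proof.** All clocks have rate one, so the identity $\mathbb E\,\mathcal L(Pf_s)=0$ holds as soon as $Pf_s$ is integrable. The clocks on the left contribute $-\lambda\,\mathbb E[Pf_s]$. Those on the right contribute $(\sqrt{b(s)}-1)\mathbb E[Pf_s]$. The bond $(K,K+1)$ contributes $\sigma_s(P)-\mathbb E[Pf_s]$. This gives (4.1).

For the second statement, $\sigma_s(P)>0$, so (4.1) excludes integrability when $s\ge s(\lambda)$. For $s<s(\lambda)$, repeat the computation with the bounded function $f_s(w+\delta,w'+\delta)$. Since $f_s$ decreases in both arguments, we obtain (4.1) for the shifted function with $\le$ in place of equality. Now let $\delta\downarrow0$. ∎

Taking $P=1$ shows that $\mathbb E\,w^{-s}<\infty$ exactly when $s<s(0)$. For the KMP model $s(0)=3/4$, whatever the length $L\ge4$.

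The *Schmidt rank* of a functional $\Lambda$ on $\mathcal P_N$ is the rank of the matrix $\Lambda(T^\xi T^\zeta)$, with $\xi$ on $[1,\ell]$ and $\zeta$ on $[\ell+1,K]$. Entries with $|\xi|+|\zeta|\ne N$ are zero.

**Proposition 4.2.** *Let $N\le n$ and $\ell<K$. For every function $\chi$ that vanishes on $[1,\infty)$, the functional*
$$\Lambda_\chi=\sum_\lambda\chi(\lambda)\,\Pi_\lambda\sigma_{s(\lambda)}$$
*on $\mathcal P_N$ has Schmidt rank at most $(N+1)\,r_L(\ell,n)$.*

**Proof.** Let $Q$ be a homogeneous relation of degree $d\le N$. Let $Q'(T_{\ell+1},\dots,T_K)$ be homogeneous of degree $N-d$. For $0<s<s(0)$, equation (4.1) gives
$$0=\mathbb E[QQ'f_s]=\sum_\lambda\frac{\sigma_s(\Pi_\lambda(QQ'))}{2+\lambda-\sqrt{b(s)}} .$$
The right side is meromorphic near $(0,s(2))$, so all its residues there vanish. The points $s(\lambda)$ are distinct, and hence $\sigma_{s(\lambda)}(\Pi_\lambda(QQ'))=0$ for each $\lambda<2$. Thus $\Lambda_\chi(QQ')=0$, and each of the $N+1$ blocks $|\xi|=d$ has rank at most $r_L(\ell,n)$. ∎

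### 4.2 Proof of Theorem 2.2

For $n\ge1$ the operator $H$ on $\mathcal P_n$ is irreducible and has non-negative off-diagonal entries. Let $-\lambda_n$ be its Perron–Frobenius eigenvalue and $P_n$ the eigenvector, which has positive coefficients. Put also $\lambda_0=0$ and $P_0=1$. The diagonal entry at $T_K^n$ is $E[U^n]-1$, so $\lambda_n<1$.

The sequence $\lambda_n$ is strictly increasing. Indeed, let $\phi_n$ be the positive eigenfunction of $\mathcal H$ for $n$ walkers. For $n+1$ walkers put $\Phi(x)=\sum_i\phi_n(x\setminus i)$, where $x\setminus i$ omits walker $i$. Then $\mathcal H\Phi\le-\lambda_n\Phi$, with strict inequality when exactly one walker is at site $1$. Pairing with $\phi_{n+1}$ gives $\lambda_{n+1}>\lambda_n$.

The numbers $s_n=s(\lambda_n)$ are thus increasing and bounded. In particular they meet infinitely many classes modulo $\mathbb Z$.

Let $\nu_n(dw)=\mathbb E[T_K^n;\,1-T_{L-1}\in dw]$ and $M_n(s)=\int w^{-s}\,d\nu_n$. Since $0\le T_y\le T_K$ for $y\le K$, the ratio $P_n/T_K^n$ is bounded above and below by positive constants. By Proposition 4.1, $M_n(s)$ is finite for $s<s_n$ and tends to infinity as $s\uparrow s_n$.

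Suppose that the series in the theorem is D-finite. D-finiteness is preserved by products, Hadamard products, linear changes of variables, setting variables to zero, and extraction of coefficients [17]. By (3.1), a Hadamard product removes the factors $(a)_{\xi_i}$. Multiplying by an exponential and rescaling shows that $\mathbb E\,e^{xT_K+yw}$ is D-finite. After a second Hadamard product, so is
$$\sum_n x^nF_n(y),\qquad F_n(y)=\int\frac{\nu_n(dw)}{1-yw}.$$

Each $F_i$ is then D-finite, so the moments $M_i(-m)$ satisfy a linear recurrence in $m$ with polynomial coefficients. By Carlson's theorem the recurrence holds throughout $\operatorname{Re}m>0$. It extends $M_i$ to a meromorphic function whose poles lie in finitely many classes modulo $\mathbb Z$.

A differential equation in $x$ gives a linear recurrence for the $F_n$, with coefficients in $\mathbb C[n,y]$. Hence all the $F_n$ lie in the $\mathbb C(y)$-span of finitely many of them, say $F_0,\dots,F_{n_1}$. By Stieltjes inversion, for every $n$ there are polynomials $q\neq0$ and $q_i$ such that
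$$q(w)\,\nu_n=\sum_{i\le n_1}q_i(w)\,\nu_i .$$

Let $e$ be the order of vanishing of $q$ at $0$. The integral of $w^{-s}$ against the left side is analytic for $\operatorname{Re}s<s_n+e$, and it diverges as $s\uparrow s_n+e$. The right side shows that $s_n$ belongs to one of finitely many classes modulo $\mathbb Z$, which do not depend on $n$. This is a contradiction. ∎

**Remark 4.3.** For the KMP model with $L=4$ one finds $\lambda_n=1-(n+1)^{-1/2}$, and so $s_n=1-\big(3-(n+1)^{-1/2}\big)^{-2}$.

## 5 Low-lying spectrum of the dual process

In this section $N\le n$ and $L\ge n^{C_0}$, with $C_0$ large. We write $\varepsilon$ for any quantity bounded by $Cn^CK^{-c}$, where $c$ and $C$ do not depend on $C_0$. Thus $\varepsilon\to0$ as $n\to\infty$.

The generator $A$ of one dual walker has the eigenfunctions
$$e_m(y)=\sqrt2\sin\frac{q_m(y-\frac12)}K,\qquad q_m=(m-\tfrac12)\pi,\qquad 1\le m\le K .$$
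They are orthonormal for $(\cdot,\cdot)_0$ and have eigenvalues $\cos(q_m/K)-1$. Write $\mathcal H=\sum_iA_i+R$.

A product $e_{m_1}\otimes\cdots\otimes e_{m_N}$ has occupation numbers $n_m=\#\{i:m_i=m\}$ and *level* $E=\sum_i(2m_i-1)^2$. Let $\mathcal K_M$ be the span of the products with all $m_i\le M$, and let $\mathcal K^E$ be the span of those of level $E$. With $\kappa=\pi^2/(8K^2)$,
$$\textstyle\sum_iA_i=-\kappa E+O(nM^4K^{-4})\quad\text{on }\mathcal K_M\cap\mathcal K^E .$$
Let $P_E$ be the spectral projection of $-\mathcal H$ on the interval $J_E=[\kappa(E-\frac12),\kappa(E+\frac12))$.

Define
$$\tau=\frac{8aK^3}\pi,\qquad \chi(\lambda)=e^{i\tau(\kappa E-\lambda)}\quad\text{for }\lambda\in J_E,\ 0\le E\le4n^5,$$
and $\chi=0$ elsewhere. Let $\mathcal S$ multiply each product of modes by $\prod_m(-1)^{n_m(n_m-1)/2}$. The aim of this section is the following result.

**Proposition 5.1.** *For $F\in\mathcal K_{n^2}$ we have $\|\chi(-\mathcal H)F-\mathcal SF\|\le\varepsilon\|F\|_0$.*

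### 5.1 Contacts between walkers

Let $I(x)$ be the set of walkers that have another walker within distance $1$. Put
$$B_1=\{I\ne\emptyset\},\qquad B_2=\{|I|\ge3\}\cup\{\xi_1\ge2\}.$$
The function $RF$ vanishes outside $B_1$.

Let $\nabla_i$ denote the difference in $x_i$ across a given bond. Define $R_{ij}F(x)$ as the sum, over the bonds containing both $x_i$ and $x_j$, of
$$\big(\operatorname{Var}U\pm\tfrac14\big)\nabla_i\nabla_jF,$$
with the plus sign if $x_i=x_j$ and the minus sign otherwise. Put $\omega_{ij}=1+a^{-1}\mathbf 1_{\{x_i=x_j\}}$.

Given $U$, let $D_i$ be the change in the expected value of $F$ when walker $i$ alone is redistributed on a bond. It equals $\nabla_iF$ times a number in $[-1,1]$. The contribution of that bond to $R$ is
$$E_U\Big[\prod_i(1+D_i)-1-\sum_iD_i\Big]=E_U\sum_{i<j}D_iD_j\prod_{l>j}(1+D_l),\tag{5.1}$$
where the indices run over the walkers on the bond. The killing contributes $(\xi_1-1)_+F$. In particular,
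$$\omega\,RF=\sum_{i<j}\omega_{ij}R_{ij}F\qquad\text{outside }B_2 .\tag{5.2}$$

**Lemma 5.2.** *Let $n,M\le K^{1/20}$ and let $F\in\mathcal K_M$ with $\|F\|_0=1$. Then*
$$\|\mathbf 1_{B_1}F\|\le C(nM)^CK^{-1/2},\quad\|RF\|\le C(nM)^CK^{-5/2},\quad\|\mathbf 1_{B_2}RF\|\le C(nM)^CK^{-3}.$$
*The last two bounds also hold for $R_{ij}$.*

**Proof.** Fix $I$, and let $F_I^2$ be the average of $|F|^2$ over the coordinates in $I$. For $m\le M$ we have $|e_m|\le\sqrt2$ and $|\nabla e_m|+|e_m(1)|\le CM/K$. By Cauchy–Schwarz and (5.1), on the set $\{I(x)=I\}$,
$$|F|\le(2M)^{|I|/2}F_I,\qquad |RF|+|R_{ij}F|\le Cn^2(M/K)^2(2M)^{|I|/2}F_I .$$

On this set $\omega$ depends only on $x_I$, and $\omega\le(Cn)^{|I|}$. The graph joining walkers at distance at most $1$ has no isolated vertex in $I$. It therefore has a spanning forest with at least $|I|/2$ edges, and there are at most $(2n)^{|I|}$ possible forests. Hence
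$$K^{-|I|}\sum_{x_I}\omega\le(Cn^2)^{|I|}K^{-\lceil|I|/2\rceil},$$
where the sum runs over the admissible positions. If $|I|=2$ and both walkers are at site $1$, the factor $K^{-1}$ improves to $K^{-2}$. The average of $F_I^2$ over the remaining coordinates is $1$. Summing over $I$ gives a geometric series and the three bounds. ∎

If $F\in\mathcal K_M$ has level $E$, it follows that
$$\|(\mathcal H+\kappa E)F\|\le C(nM)^CK^{-5/2}\|F\|_0,\qquad\|F-P_EF\|\le C(nM)^CK^{-1/2}\|F\|_0 .\tag{5.3}$$

**Lemma 5.3.** *Let $E\le4n^5$, and let $\psi=P_E\psi$ with $\|\psi\|=1$. Let $\psi_E$ be the projection of $\psi$ on $\mathcal K^E$ for $(\cdot,\cdot)_0$. Then*
$$\|\mathbf 1_{B_1}\psi\|\le Cn^CK^{-1/2},\qquad\|\mathbf 1_{\{|x_i-x_j|\le1\}}(\psi-\psi_E)\|_0\le\varepsilon K^{-1/2}.$$

**Proof.** For a function $g$ on $[1,K]$ put $\mathcal E(g)=|g(1)|^2+\frac12\sum|\nabla g|^2$. Summing differences gives
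$$\max|g|^2\le CK\,\mathcal E(g),\qquad\max|g|^2\le C\Big(\sum|g|^2\Big)^{1/2}\mathcal E(g)^{1/2}.\tag{5.4}$$

The contribution of a bond to $(\psi,-\mathcal H\psi)$ is the mean of a conditional variance. Conditioning also on all positions other than $x_i$ decreases this mean and leaves a two-point variance. Writing $\mathcal E_i$ for $\mathcal E$ in the variable $x_i$, we obtain
$$(\psi,-A_i\psi)_0\le K^{-N}\sum_{x\setminus i}\omega(x\setminus i)\,\mathcal E_i(\psi)\le(\psi,-\mathcal H\psi)\le Cn^5K^{-2}.\tag{5.5}$$
Since $\omega(x)\le Cn\,\omega(x\setminus i)$, the first claim follows from (5.5) and the first inequality in (5.4).

Take $M=\lfloor K^\eta\rfloor$ with a small fixed $\eta>0$. By (5.5), the component of $\psi$ orthogonal to $\mathcal K_M$ has $\|\cdot\|_0$-norm at most $Cn^3/M$.

Let $F\in\mathcal K_M$ have level $E'\ne E$ and $\|F\|_0=1$. Then $|(\psi,F)|\le C(nM)^CK^{-1/2}$ by (5.3). The same bound holds for $(\psi,F)_0$, because $\omega=1$ outside $B_1$. There are at most $4nM^2$ such levels. For $\eta$ small enough we conclude that $\|\psi-\psi_E\|_0\le\varepsilon$.

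The projection on $\mathcal K^E$ commutes with $A_i$. The second inequality in (5.4) therefore bounds the square of the norm in the second claim by
$$C\|\psi-\psi_E\|_0\,(\psi,-A_i\psi)_0^{1/2}\le\varepsilon K^{-1}.\qquad∎$$

### 5.2 Proof of Proposition 5.1

Let $E\le4n^5$, let $F\in\mathcal K^E$ with $\|F\|_0=1$, and let $\psi$ be as in Lemma 5.3. All modes occurring in $F$ are at most $n^3$. By (5.2) and the two lemmas,
$$(\psi,RF)=\sum_{i<j}(\psi_E,\omega_{ij}R_{ij}F)_0+O(\varepsilon K^{-3}).\tag{5.6}$$
Indeed, the set $B_2$ contributes at most $Cn^CK^{-1/2}K^{-3}$. Replacing $\psi$ by $\psi_E$ costs at most $\varepsilon K^{-1/2}K^{-5/2}$.

We now compute the sum in (5.6). Since $\operatorname{Var}U=1/(4(2a+1))$, the four configurations of two walkers on a bond have total coefficient
$$2\big(1+\tfrac1a\big)\big(\operatorname{Var}U+\tfrac14\big)+2\big(\operatorname{Var}U-\tfrac14\big)=\tfrac1a .$$
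The matrix element of $\omega_{ij}R_{ij}$ from a pair of modes with wave numbers $(p_1,p_2)$ to a pair $(p_3,p_4)$ is therefore
$$\frac{4p_1p_2}{aK^3}\int_0^1\cos p_1t\,\cos p_2t\,\sin p_3t\,\sin p_4t\,dt+O(n^CK^{-4}).$$

Every sum $\pm p_1\pm p_2\pm p_3\pm p_4$ is a multiple of $\pi$, so the integral vanishes unless one of these sums is zero. Conservation of the level gives $p_1^2+p_2^2=p_3^2+p_4^2$. Together these conditions force $\{p_1,p_2\}=\{p_3,p_4\}$.

The integral is then $\frac14\int_0^1\sin2p_1t\,\sin2p_2t\,dt$. This equals $\frac18$ if $p_1=p_2$ and $0$ otherwise. There are only polynomially many pairs of modes, so up to an error $\varepsilon K^{-3}$ the sum in (5.6) is $(\psi_E,WF)_0$, where
$$W=\frac{\pi^2}{16aK^3}\sum_m(2m-1)^2\,n_m(n_m-1).$$

By Lemma 5.2, $(\psi_E,WF)_0=(\psi,WF)_0=(\psi,WF)+O(\varepsilon K^{-3})$. Taking the supremum over $\psi$, we obtain
$$\|P_E(\mathcal H+\kappa E-W)F\|\le\varepsilon K^{-3}.$$
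The operator $W$ preserves $\mathcal K^E$. Duhamel's formula thus gives
$$\|e^{i\tau(\mathcal H+\kappa E)}P_EF-P_Ee^{i\tau W}F\|\le\varepsilon .$$
Each $(2m-1)^2$ is odd, so $e^{i\tau W}=\mathcal S$. Finally we use (5.3) and sum over the at most $4n^5$ levels that occur in $\mathcal K_{n^2}$. ∎

## 6 Correlations across a cut

We keep the assumptions of Section 5 and write $r=r_L(\ell,n)$.

### 6.1 The residues are close to an explicit vector

The sine series of the linear profile has coefficients $\alpha_m=\sqrt2(-1)^{m-1}q_m^{-2}$. Let $f=\sum_{m\le n^2}\alpha_me_m$. Then
$$\max_{y\le K}|f(y)-h_y|\le Cn^{-2},\qquad\|f\|_0^2\to\tfrac13 .$$
Put $s_0=s(0)$ and $Z=\mathbb E f_{s_0}(T^*)\ge1$.

**Proposition 6.1.** *Uniformly in $N\le n$, we have $\|Z^{-1}\Lambda_\chi-\mathcal Sf^{\otimes N}\|_0=o(1)\,\|f\|_0^N$ as $n\to\infty$.*

**Proof.** As a function of the positions of the walkers, $\sigma_s=\mathbb E[f_s(T^*)\,(T^*)^{\otimes N}]$. Summing over $x_N,\dots,x_1$ in (3.2) gives
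$$\|g_1\otimes\dots\otimes g_N\|^2\le\prod_i\Big(\|g_i\|_0^2+\frac{N}{aK}\max|g_i|^2\Big).$$
On the event $G=\{\max|T-h|<n^{-2}\}$, a telescoping sum then yields
$$\|(T^*)^{\otimes N}-f^{\otimes N}\|\le Cn^{-1}\|f\|_0^N .$$
Outside $G$ we use $\|(T^*)^{\otimes N}\|\le C$.

Fix $s_1\in(s_0,s(2))$. By Lemma 3.1, $\mathbb E(w^*)^{-s_1}\le Ce^{C\sqrt L}$. For complex $s$ with $|s-s_0|\le1/L$ we have $|f_s(T^*)|\le C(w^*)^{-s_0-1/L}$. Hölder's inequality and Lemma 3.2 give
$$\mathbb E|f_s(T^*)|\le CZ,\qquad\mathbb E\big[|f_s(T^*)|;G^c\big]\le Ce^{C\sqrt L-cL/n^{20}} .$$
The first bound interpolates between $s_0$ and $s_1$, with weight $O(1/L)$ on $s_1$. The second bound is $o(2^{-n})$ if $C_0\ge50$. Since $\|f\|_0\ge\frac12$, we get
$$\|\sigma_{s_0}-Zf^{\otimes N}\|=o(1)\,Z\|f\|_0^N,\qquad\sup_{|s-s_0|\le1/L}\|\sigma_s\|\le CZ\|f\|_0^N .\tag{6.1}$$

Expand $\sigma_{s(\lambda)}=\sum_{j\ge0}\lambda^j\sigma^{(j)}$ near $\lambda=0$. By (6.1) and Cauchy's estimate, $\|\sigma^{(j)}\|\le C(CL)^jZ\|f\|_0^N$. Now
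$$\Lambda_\chi=\sum_{j\ge0}\chi(-\mathcal H)(-\mathcal H)^j\sigma^{(j)},$$
and $\chi$ is supported in $\lambda\le Cn^5L^{-2}$. The terms with $j\ge1$ therefore have total norm $o(1)Z\|f\|_0^N$. For $j=0$ we apply (6.1) and Proposition 5.1, and recall that $\|\cdot\|_0\le\|\cdot\|$. ∎

### 6.2 Proof of Theorem 2.1

**A product of cat states.** The direct sum over $N$ of the spaces of symmetric functions, with norms $\|\cdot\|_0$, is the bosonic Fock space over $\mathbb C^K$. It is a tensor product over the sites, and Schmidt rank has its usual meaning there. Put $\nu=n/2$ and consider the unit vector
$$\Psi=\bigoplus_{N\ge0}e^{-\nu/2}\frac{\nu^{N/2}}{\sqrt{N!}}\,(-i)^N\,\mathcal S\Big(\frac f{\|f\|_0}\Big)^{\otimes N}.$$
The terms with $N>n$ have total norm $o(1)$. By Propositions 4.2 and 6.1, there is a unit vector $\Phi$ of Schmidt rank at most $(n+1)^2r$ such that
$$|(\Phi,\Psi)|\ge1-o(1).\tag{6.2}$$

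Let $\beta_m=\sqrt\nu\,\alpha_m/\|f\|_0$ for $m\le n^2$, and $\beta_m=0$ otherwise. For every integer $d\ge0$,
$$(-i)^d(-1)^{d(d-1)/2}=\tfrac1{\sqrt2}\big(e^{-i\pi/4}+e^{i\pi/4}(-1)^d\big).$$
Hence $\Psi$ is the tensor product, over the modes, of the vectors
$$\tfrac1{\sqrt2}\big(e^{-i\pi/4}|\beta_m\rangle+e^{i\pi/4}|{-\beta_m}\rangle\big),$$
where $|\beta\rangle$ is a coherent state.

Realize the Fock space as $L^2(\mathbb R^K)$, with one coordinate $\varphi(y)$ for each site. The wave function of $|\beta\rangle$ is the square root of the density of $N(2\beta,1)$. The two phases above differ by a factor $i$, so there are no cross terms in $|\Psi|^2$. Thus $p=|\Psi|^2$ is the density of
$$\varphi=\sum_m2\varsigma_m\beta_m\,K^{-1/2}e_m+\text{a standard Gaussian vector},\tag{6.3}$$
where the $\varsigma_m$ are independent uniform signs. Let $p_1$ and $p_2$ be the marginals of $p$ on the two sides of the cut.

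**The two sides are far from independent.** Put $M_0=\lfloor n^{2/9}\rfloor$, and let $B$ be the set of integers in $[M_0,2M_0)$. For $m\in B$ we have $|\beta_m|\asymp n^{1/18}$. Define
$$X_m=\frac{K^{-1/2}\sum_ye_m(y)\varphi(y)}{2\beta_m},\qquad\mathcal A=\Big\{\operatorname{dist}(X_m,\{\pm1\})\le\tfrac1{100}\ \text{ for all }m\in B\Big\}.$$
By (6.3), $p(\mathcal A)\to1$.

Under $p_1\otimes p_2$ the two sides use independent copies of the signs and of the noise. Condition on everything except the left signs $\varsigma_m$ with $m\in B$. Then
$$X_m=\text{const}+\sum_{m'\in B}\Gamma_{mm'}\frac{\beta_{m'}}{\beta_m}\varsigma_{m'},\qquad\Gamma_{mm'}=\frac1K\sum_{y\le\ell}e_m(y)e_{m'}(y).$$
Summing the trigonometric series gives $\Gamma_{mm}=\ell/K+o(1)$, and $|\Gamma_{mm'}|\le C/|m-m'|$ for $m\ne m'$.

Flipping $\varsigma_m$ moves $X_m$ by an amount in $[0.4,1.6]$. Two numbers at such a distance cannot both lie within $\frac18$ of $\{\pm1\}$. Therefore
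$$Y=\sum_{m\in B}\min\big(\tfrac18,\operatorname{dist}(X_m,\{\pm1\})\big)$$
has conditional mean at least $M_0/16$. On $\mathcal A$ we have $Y\le M_0/100$. Flipping one sign changes $Y$ by at most $C\log M_0$. The bounded differences inequality [18] gives
$$(p_1\otimes p_2)(\mathcal A)\le e^{-2\Theta},\qquad\Theta=cM_0/\log^2M_0 .$$

**Conclusion.** Let $\Sigma=\{p\ge e^\Theta p_1p_2\}$. Then
$$p(\Sigma^c)\le p(\mathcal A^c)+e^\Theta e^{-2\Theta}=o(1).$$
On $\Sigma$ we have $|\Psi|\le e^{-\Theta/2}\,p/\sqrt{p_1p_2}$. By Cauchy–Schwarz, the kernel $p/\sqrt{p_1p_2}$ has operator norm at most one. So $\Psi\mathbf 1_\Sigma$, seen as a kernel between the two sides, has operator norm at most $e^{-\Theta/2}$.

The trace norm of $\Phi$ is at most $(n+1)\sqrt r$. Together with (6.2) this yields
$$1-o(1)\le(n+1)\sqrt r\,e^{-\Theta/2}+o(1).$$
Since $\Theta\ge c\,n^{2/9}/\log^2n$, we obtain $r\ge\exp(n^{1/5})$ for large $n$. ∎

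## 7 Inclusion and exclusion walkers

**Proof of Theorem 2.3.** Put $\epsilon=1/(2k)$ for SIP($2k$) and $\epsilon=-1/(2j)$ for SEP($2j$). In the second case assume $j\ge n$, so that exclusion does not restrict configurations of at most $2n$ walkers. Put $\hat u=|\epsilon|u$ and $\hat v=|\epsilon|v$.

Define a linear functional on polynomials of degree at most $2n$ by $\psi(T^\xi)=\langle D(\eta,\xi)\rangle$. After an affine change of variables we may assume $\theta_-=0$ and $\theta_+=1$. Duality says that $\psi$ vanishes on the range of
$$\sum_{y=1}^{L-1}\Big[(T_{y+1}-T_y)(\partial_y-\partial_{y+1})+\epsilon(T_{y+1}-T_y)^2\partial_y\partial_{y+1}\Big]-\hat uT_1\partial_1+\hat v(1-T_L)\partial_L .$$
These equations determine the moments, degree by degree, as rational functions of $(\epsilon,\hat u,\hat v)$. A non-zero rational function vanishes identically in $(\hat u,\hat v)$ for only finitely many $\epsilon$. It therefore suffices to prove the bound, using columns of degree at most $n$, at one value of the parameters.

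Take $\hat u=2$, $\hat v=1$ and $\epsilon>0$ small. Let $\bar T$ be the zero of the drift, which has a constant slope $g>0$, and write $T=\bar T+\sqrt\epsilon X$. As $\epsilon\to0$, the moments of $X$ converge to the Wick moments of the symmetric matrix $\mathsf C$ that solves
$$\mathsf{AC}+\mathsf{CA}=-g^2\mathsf B .$$
Here $\mathsf B$ is the adjacency matrix of the chain and $\mathsf A=\mathsf B-2-\delta_1\delta_1^{\top}$. The solution is
$$g^{-2}\mathsf C=-\tfrac12-\mathsf A^{-1}+\int_0^\infty\gamma_t\gamma_t^{\top}dt,\qquad\gamma_t=e^{t\mathsf A}\delta_1 .$$

Consider the block with rows $[1,\ell]$ and columns $[\ell+1,2\ell]$. Since $\mathsf A$ is tridiagonal, this block of $\mathsf A^{-1}$ has rank one. We claim that the block of the integral is invertible.

All minors of $e^{t\mathsf A}$ are non-negative [19]. For $t_1<\dots<t_\ell$, factor $e^{t_1\mathsf A}$ out of the rows $\gamma_{t_i}^\top$ and expand along the first row. Induction and the Cauchy–Binet formula show that $\det[\gamma_{t_i}(y_j)]\ge0$ whenever $y_1<\dots<y_\ell$. These determinants are analytic in the $t_i$. They do not vanish identically, because $\gamma_t(y)\sim t^{y-1}/(y-1)!$ as $t\to0$. Andréief's identity now proves the claim.

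The block of $\mathsf C$ thus has rank at least $\ell-1$. After Wick ordering on each side, the limiting moment matrix contains the symmetric powers of this block of orders $0,\dots,n$. Its rank is therefore at least $\binom{\ell-1+n}{n}$, and the same is true for small $\epsilon$. ∎

## 8 Appendix: two a priori estimates

Number the increments of $T$ from the right:
$$g_0=1-T_L,\qquad g_j=T_{L+1-j}-T_{L-j}\quad(0<j<L),\qquad g_L=T_1 .$$
They are non-negative and sum to one. Each clock empties one increment. For $0<j<L$, a fraction $U$ of $g_j$ goes to $g_{j-1}$ and the rest to $g_{j+1}$. At the two ends, everything goes to the only neighbour.

### 8.1 Proof of Lemma 3.1

Put $w_J=\sum_{j<J}g_j$, so that $w_3=1-T_K$ and $w_{L+1}=1$. Write $b=b(s)<16$. Since $s<a$, the Beta integral $E(Ux+(1-U)y)^{-2a}=(xy)^{-a}$ and Jensen's inequality give
$$E\big(Ux+(1-U)y\big)^{-s}\le(xy)^{-s/2},\tag{8.1}$$
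with strict inequality for $x\ne y$.

Let $\psi_j>0$ for $j<J$ and $\psi_j=0$ for $j\ge J$, where $J\le L$. For $\delta>0$ put
$$Y=\delta+\sum_j\psi_jg_j,\qquad p_j=\psi_jg_j/Y .$$
A ring at $j<J$ multiplies $Y$ by $1-p_j+p_j\rho_j$, where
$$\rho_0=\frac{\psi_1}{\psi_0},\qquad\rho_j=\frac{U\psi_{j-1}+(1-U)\psi_{j+1}}{\psi_j}\quad(j\ge1).$$
Stationarity of $Y^{-s}$ and convexity imply
$$\mathbb E\Big[Y^{-s}\Big\{\sum_{j<J}p_j\big(1-E\rho_j^{-s}\big)+1-E_U\Big(1+\frac{U\psi_{J-1}g_J}Y\Big)^{-s}\Big\}\Big]\le0 ,\tag{8.2}$$
with $U$ replaced by $1$ in the last term if $J=L$. The constants below do not depend on $\delta$.

**A step of bounded cost.** For $J\ge3$ take $\psi_j=1$ for $j\le J-3$, $\psi_{J-2}=b^{-1/(4s)}$ and $\psi_{J-1}=b^{-1/s}$. Then $E\rho_j^{-s}\le b^{1/4}<2$ for all $j<J$; for $j=J-2$ this uses (8.1). So (8.2) gives
$$\mathbb E(\delta+w_J)^{-s}\le C\,\mathbb E(\delta+w_{J+1})^{-s}.\tag{8.3}$$

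**A cheaper step for large $J$.** Take $\psi_j=(J-j)_+^{p}$ with a large fixed exponent $p$, and write $Y_J$ for $Y$. We claim that
$$1-E\rho_j^{-s}\ge c/d^2\qquad\text{for }1\le j<J,\quad d=J-j .$$
Fix $t_0$ with $b\,2^{-st_0}\le\frac12$. If $d\le p/t_0$, then $E\rho_j^{-s}\le b(1+1/d)^{-ps}\le\frac12$. Otherwise
$$\rho_j=(1-d^{-2})^{p/2}\big(Ue^t+(1-U)e^{-t}\big)\qquad\text{with }p/d\le t\le2t_0 .$$
The function $E(Ue^t+(1-U)e^{-t})^{-s}$ is even, and it is less than $1$ for $t\ne0$ by (8.1). Its second derivative at zero is $-s+s(s+1)/(2a+1)<0$. It is thus at most $1-c_1t^2$ on $[0,2t_0]$, with $c_1>0$ independent of $p$. Hence $E\rho_j^{-s}\le(1+Cp/d^2)(1-c_1p^2/d^2)$, which proves the claim for $p$ large.

We also have $1-\rho_0^{-s}\ge-C/J$. Let $\widetilde{\mathbb E}$ denote expectation under the stationary law weighted by $Y_J^{-s}$, and put $\varrho=g_J/Y_J$. For $J<L$, inequality (8.2) becomes
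$$\widetilde{\mathbb E}\Big[\sum_{j<J}\frac{p_j}{(J-j)^2}+\min(1,\varrho)\Big]\le\frac CJ .$$
Moreover $Y_{J+1}/Y_J\le1+C\sum_jp_j/(J-j)+\varrho$. By Cauchy–Schwarz,
$$\mathbb EY_{J+1}^{-s}\ge\big(1-C/\sqrt J\big)\,\mathbb EY_J^{-s}.\tag{8.4}$$

Now use (8.3) from $J=3$ up to a large constant $J_0$, and then (8.4) from $J_0$ to $L-1$. Finish with $Y_L\ge\delta+w_L$ and (8.3) at $J=L$. If $L\le J_0$, (8.3) alone suffices. Letting $\delta\downarrow0$ proves the lemma. ∎

### 8.2 Proof of Lemma 3.2

Put $\bar u=T-h$. Then $\mathcal L\bar u=A_L\bar u$, where $A_L$ generates the walk on $[1,L]$ with jump rates $\frac12$ and killing at rate one at both ends. Define
$$Q=\sum_y\bar u_y^2,\qquad V=L^{-3}\,\bar u^\top(-A_L)^{-1}\bar u\le CQ/L,\qquad\Delta=\sum_jg_j^2 .$$
A direct computation gives
$$\mathcal LQ=-\frac a{2a+1}\sum_{0<j<L}g_j^2-g_0^2-g_L^2+\frac1L,\qquad\mathcal LV\le-\frac{2Q}{L^3}+\frac{C\Delta}{L^2}.$$
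The second bound uses that the entries of $(-A_L)^{-1}$ are at most $CL$. A ring at $j$ changes $Q$ by at most $Cg_j$, and $V$ by at most $Cg_j/L$.

Let $1\le\vartheta\le cL$, $\eta=C_1\vartheta^2/L^2$ and $F=e^{\vartheta V+\eta Q}$. If $C_1$ is large and then $c$ is small, the negative term in $\eta\mathcal LQ$ absorbs all terms containing $\Delta$. We obtain
$$\mathcal LF\le F\Big(-\frac{2\vartheta Q}{L^3}+\frac\eta L\Big).$$
Stationarity gives $\mathbb E[F(2Q-C_1\vartheta)]\le0$, and so
$$\mathbb EF\le2\,\mathbb E[F;\,Q\le C_1\vartheta]\le2e^{C\vartheta^2/L}.$$
Choosing $\vartheta$ to be a small multiple of $tL$ yields $\mathbb P(V\ge t)\le Ce^{-ct^2L}$ for $0<t\le1$.

We may assume that $\delta L$ is large. If $|\bar u_y|\ge\delta$, then by monotonicity of $T$ the function $\bar u$ has constant sign and modulus at least $\delta/2$ on an interval of length at least $\delta L/3$. Let $\phi$ be the tent function of height one on that interval. Then
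$$c\,\delta^4L^2\le(\bar u^\top\phi)^2\le L^3V\cdot\phi^\top(-A_L)\phi\le CL^2V/\delta .$$
Thus $V\ge c\delta^5$, and the lemma follows. ∎
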